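\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{On Diagonal Coordinates for Riemannian Products and Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Riemannian metric is locally diagonal if its matrix is diagonal in some chart around every point. Gauduchon and Moroianu, 2020, asked whether this property passes from a Riemannian product to its factors. We show that it does not: for every $n\ge4$, there is a metric on the torus $T^n$ which has no diagonal coordinates on any open set, although its product with a circle is locally diagonal. They also asked whether topology can prevent a manifold from carrying a locally diagonal metric. We construct such metrics on all manifolds of dimension~4, and on all closed manifolds whose rational Pontryagin classes vanish.
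\end{abstract}

\section{Introduction}

In dimensions two and three, every Riemannian metric can be written near every point as
\begin{equation}\label{eq:diag}
g=H_1^2\,dx_1^2+\dots+H_n^2\,dx_n^2 .
\end{equation}
We call such coordinates \emph{diagonal} (the term ``orthogonal'' is also used), and we call a metric \emph{locally diagonal} if it has diagonal coordinates near every point. From dimension four on, this is a genuine restriction. The familiar examples are built from conformally flat metrics and metrics of dimension at most three by products, warped products and conformal changes.

Gauduchon and Moroianu \cite{GM} proved that the standard metrics of $\C P^m$ and $\mathbb HP^m$, $m\ge2$, are not locally diagonal. Their list of open problems \cite[\S5]{GM} includes the following two.
\begin{itemize}
\item[(A)] If a Riemannian product is locally diagonal, are its factors locally diagonal?
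\item[(B)] Does every smooth manifold carry a locally diagonal metric, or is there a topological obstruction?
\end{itemize}
The table below summarizes our answers. In column (A), $n$ is the dimension of the factor.
\begin{center}
\begin{tabular}{c|c|c}
 & (A) factors are locally diagonal & (B) a locally diagonal metric exists\\ \hline
$n\le3$ & yes \cite{DY} & yes \cite{DY}\\
$n=4$ & no (Theorem~\ref{th:product}) & yes (Theorem~\ref{th:four})\\
$n\ge5$ & no (Theorem~\ref{th:product}) & yes for closed manifolds with zero rational\\
 & & Pontryagin classes (Theorem~\ref{th:pont})
\end{tabular}
\end{center}

Our construction resembles the method by which Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN} study separation of variables on symmetric spaces of rank one. They pass to the totally geodesic sections orthogonal to the Killing fields of the ignorable coordinates. These sections inherit diagonal coordinates, and so their curvature is subject to the condition $R_{abcd}=0$ for distinct indices. We use the same curvature condition, but our Killing field is oblique to the coordinate lines. The section is still totally geodesic, but it no longer inherits the coordinates. In Theorem~\ref{th:product} we use the curvature condition to show that in general it has no diagonal coordinates at all.

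We then turn to problem (B). The same section is the mirror of an isometric reflection, and we show that every closed hypersurface in a coordinate domain can be moved to become such a mirror. Diagonal coordinates can therefore be folded without creating singularities of the metric. Together with the $h$-principle and known results on classifying spaces, this gives Theorem~\ref{th:pont}. It applies, for instance, to all exotic spheres, to all closed stably parallelizable manifolds and to all closed simply connected $5$-manifolds.

In dimension four we remove the assumption on the Pontryagin class by a different argument. We prove that any two metrics on a closed $3$-manifold can be joined by a locally diagonal metric on the cylinder. In particular, $\C P^2$ does carry a locally diagonal metric.

Let us comment on earlier work. Diagonal coordinates have been used since Lam\'e and Darboux, and they are a prerequisite for orthogonal separation of variables. Their existence for smooth metrics in dimension three is due to DeTurck and Yang \cite{DY}, who also pointed out the curvature condition. Obstructions for particular metrics were studied by Tod \cite{Tod}, for K\"ahler surfaces by Johnson \cite{Jo}, and for symmetric spaces of rank one in \cite{GM,BDMN}. These works test a given metric, and we know of no earlier solution of (A) or of (B) in any dimension $n\ge4$. The present paper settles (A) in all dimensions and (B) in dimension four. In higher dimensions our answer to (B) is only partial; see Section~\ref{sec:con}.

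\section{Diagonal coordinates}

Manifolds and metrics are of class $C^\infty$. In diagonal coordinates, the curvature tensor satisfies
\begin{equation}\label{eq:test}
R(\partial_a,\partial_b,\partial_c,\partial_d)=0\qquad\text{for pairwise distinct }a,b,c,d,
\end{equation}
see \cite{DY,GM}. This condition is empty in dimension three, where the following holds.

\begin{theorem}[\cite{DY}]\label{th:DY}
Every Riemannian metric of dimension at most three is locally diagonal.
\end{theorem}

If $x\colon U\to\R^n$ is an immersion of an $n$-manifold, we call a metric on $U$ \emph{$x$-diagonal} if it has the form~\eqref{eq:diag}.

\begin{remark}\label{rem:basic}
We will use the following observations throughout.
\begin{itemize}
\item Conformal changes, products and warped products of locally diagonal metrics are locally diagonal.
\item For a fixed $x$, the $x$-diagonal metrics form a convex cone, so they can be patched by partitions of unity.
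\end{itemize}
\end{remark}

The next lemma produces a totally geodesic section from a vector field which preserves the coordinate net. For $a_i=1$, the resulting metrics belong to the classical family of Egorov metrics; see, e.g., \cite{Du}.

\begin{lemma}\label{l:egorov}
Let $x\colon U\to\R^n$ be an immersion, and let $S\subset U$ be a compact regular level set of a function $\rho$. Suppose that $\partial_i\rho=\lambda_i\,a_i(x_i)$ along $S$, where the $\lambda_i$ are smooth and positive and the $a_i$ are smooth functions of one variable. Then a neighborhood of $S$ carries an $x$-diagonal metric which is a product $dt^2+h$ on $(-\varepsilon,\varepsilon)\times S$, with $S=\{t=0\}$.
\end{lemma}

\begin{proof}
Put $e=\sum a_i(x_i)\partial_i$. Along $S$ we have $e(\rho)=\sum\lambda_ia_i^2>0$. At the points of $S$ define $g=e(\rho)^{-1}\sum\lambda_i\,dx_i^2$. Then $g(e,\cdot)=d\rho/e(\rho)$, so $e$ is a unit normal to $S$. Extend $g$ by the flow of $e$. The flow acts on each coordinate separately, so $g$ is $x$-diagonal. If $t$ is the time of the flow, then $g=dt^2+g|_S$.
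\end{proof}

We call a hypersurface $S$ satisfying the conclusion of Lemma~\ref{l:egorov} a \emph{mirror} for $x$. If two copies of one side of a mirror are glued along it, the result is isometric near $S$ to $(-\varepsilon,\varepsilon)\times S$. Hence the glued metric is smooth and locally diagonal.

\section{Nonexistence of diagonal coordinates on a factor of a product}

Let $x_0,\dots,x_n$ be the coordinates on $\R^{n+1}$, let $e=(1,\dots,1)$, and let $T^n=\R^{n+1}/(\Z^{n+1}+\R e)$. Denote by $\mathcal U$ the open set of those $u\in C^\infty(T^n)$ for which all the functions $\lambda_i=\frac1{n+1}+\partial_iu$ are positive. For $u\in\mathcal U$, define a metric on $T^n$ by
\[
h_u=\sum_{0\le i<j\le n}\lambda_i\lambda_j\,(dx_i-dx_j)^2 .
\]

\begin{theorem}\label{th:product}
Let $n\ge4$. For every $u\in\mathcal U$, the Riemannian product of $(T^n,h_u)$ and a circle is locally diagonal. For all $u$ in an open dense subset of $\mathcal U$, the metric $h_u$ has no diagonal coordinates on any nonempty open set.
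\end{theorem}

\begin{proof}
Put $t=\frac1{n+1}\sum x_i+u$. Then $dt=\sum\lambda_i\,dx_i$ and $\sum\lambda_i=1$, so Lagrange's identity gives
\begin{equation}\label{eq:split}
\sum_{i=0}^n\lambda_i\,dx_i^2=dt^2+h_u .
\end{equation}
As $t,x_1-x_0,\dots,x_n-x_0$ are coordinates, this proves the first claim.

We identify a tangent space of $T^n$ with $\ker dt$. Its elements are the real functions on $I=\{0,\dots,n\}$ with zero mean relative to the weights $\lambda_i$. The inner product of two functions is the mean of their product. The curvature of $h_u$ is the restriction of the curvature of \eqref{eq:split}. It depends on the $3$-jet of $u$, and the third derivatives enter through a linear operator with constant coefficients. Up to a nonzero constant, the symbol of this operator is
\[
R^\zeta=\sum_{i\in I}\zeta_i\,(\zeta\wedge dx_i)\otimes(\zeta\wedge dx_i),\qquad \zeta=\sum\zeta_i\,dx_i,\quad\sum\zeta_i=0 .
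\]

\begin{lemma}\label{l:symbol}
For every orthogonal basis $f_1,\dots,f_n$, there are pairwise distinct $a,b,c,d$ such that the cubic polynomial $P(\zeta)=R^\zeta(f_a,f_b,f_c,f_d)$ is nonzero on the hyperplane $\sum\zeta_i=0$.
\end{lemma}

\begin{proof}
Suppose not. If $\zeta$ is supported on a triple $\{i,j,l\}$, then
\[
R^\zeta=-\zeta_i\zeta_j\zeta_l\;\omega\otimes\omega,\qquad \omega=dx_i\wedge dx_j+dx_j\wedge dx_l+dx_l\wedge dx_i .
\]
Fix distinct $a,b,c,d$, and put $v_i=(1,f_a(i),f_b(i))$ and $w_i=(1,f_c(i),f_d(i))$. Each of these two families spans $\R^3$. We have $\omega(f_a,f_b)=\det(v_i,v_j,v_l)$ and $\omega(f_c,f_d)=\det(w_i,w_j,w_l)$, so no triple is independent in both families.

By the matroid intersection theorem \cite{Ed}, the largest size of a common independent set is the minimum of $\operatorname{rk}\{v_i\}_{i\in A}+\operatorname{rk}\{w_i\}_{i\in B}$ over the partitions $I=A\sqcup B$. So for some partition this sum is at most $2$. Then $A$ and $B$ are nonempty and both ranks equal $1$. In other words, $f_a,f_b$ are constant on $A$, and $f_c,f_d$ are constant on $B$.

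If $f_a=\alpha$ on $A$ and $f_c=\gamma$ on $B$, then $(f_a-\alpha)(f_c-\gamma)=0$. Taking the mean gives $\alpha\gamma=0$. The same holds with $b$ in place of $a$ and with $d$ in place of $c$. Hence either $f_a,f_b$ both vanish on $A$, or $f_c,f_d$ both vanish on $B$. Thus one of the pairs $\{a,b\}$, $\{c,d\}$ has the property that the other two functions are constant on the supports of its members.

Choose such a pair for each of the three splittings of $\{a,b,c,d\}$. The chosen pairs form a triangle or a star. In either case there are three of the four functions each of which is constant on the supports of the other two. These supports are pairwise disjoint. Indeed, if two of them met, they would coincide, and a function of zero mean would be a nonzero constant on its support.

Now join $a$ and $b$ by an edge when the supports of $f_a$ and $f_b$ meet. Any four vertices of this graph contain three independent ones. So the graph has neither a triangle nor two disjoint edges, and all its edges have a common vertex. We obtain $n-1$ pairwise disjoint supports, each with at least two elements. This gives $2(n-1)\le n+1$, contradicting $n\ge4$.
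\end{proof}

We finish by counting jets. Let $z$ be linear coordinates centered at a point of $T^n$, and fix $k\ge1$. Let $\mathcal Z$ be the set of $(k+3)$-jets of $u$ at that point, with all $\lambda_i>0$, for which there is a $(k+1)$-jet of a coordinate system $y$ with $y(0)=0$ such that
\begin{align}
h_u^{-1}(dy_a,dy_b)&=O(|z|^{k+1}),\label{eq:j1}\\
R(\nabla y_a,\nabla y_b,\nabla y_c,\nabla y_d)&=O(|z|^{k+1})\label{eq:j2}
\end{align}
for pairwise distinct indices. The set $\mathcal Z$ is semialgebraic and does not depend on the point. By \eqref{eq:test}, it contains the jet of $u$ at every point near which $h_u$ has diagonal coordinates.

Fix the $(k+2)$-jet of $u$. This determines the set $\mathcal Y$ of solutions of \eqref{eq:j1}. To estimate its dimension, fix the linear part of $y$ and take it as $z$, so that $h_u^{-1}(0)=\operatorname{diag}(c_1,\dots,c_n)$. Given the lower order terms, the homogeneous part of $y$ of degree $j\ge2$ is determined up to a solution of
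\[
c_a\partial_a\xi_b+c_b\partial_b\xi_a=0,\qquad a\ne b .
\]
For distinct $a,b,d$, the expression $c_ac_b\partial_a\partial_b\xi_d$ is symmetric in $a,b$ and skew-symmetric in $b,d$, so it vanishes. Hence each monomial of $\xi_d$ involves at most one variable other than $z_d$, and the solutions form a space of dimension at most $n^2(j+1)$. It follows that $\dim\mathcal Y\le n^2(k+2)^2$.

For $y\in\mathcal Y$, apply Lemma~\ref{l:symbol} to the basis $\nabla y_a(0)$. The terms of degree $k$ in \eqref{eq:j2} prescribe $P(\partial)u_{k+3}$, where $u_{k+3}$ is the homogeneous part of $u$ of degree $k+3$. As $P\ne0$, the operator $P(\partial)$ maps the forms of degree $k+3$ onto the forms of degree $k$. Therefore
\[
\operatorname{codim}\mathcal Z\ \ge\ \binom{k+n-1}{n-1}-n^2(k+2)^2 .
\]
Since $n\ge4$, this exceeds $n$ for large $k$. The closure of $\mathcal Z$ has the same codimension. By Thom's transversality theorem, the functions $u$ whose jets avoid this closure at all points form an open dense subset of $\mathcal U$.
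\end{proof}

\begin{remark}
We can take $u$ to be a small trigonometric polynomial, so that $h_u$ is analytic and close to a flat metric. The circle can be replaced by any surface, since a surface metric is locally of the form $dt^2+b(t,s)^2ds^2$. So the product need not have a flat factor.
\end{remark}

\section{Existence of locally diagonal metrics on manifolds with zero rational Pontryagin classes}

\begin{theorem}\label{th:pont}
Every closed manifold $M$ whose rational Pontryagin classes vanish carries a locally diagonal metric.
\end{theorem}

\begin{proof}
We may assume that $M$ is connected and that $n=\dim M\ge4$. We will construct the metric near the $(n-1)$-skeleton of a triangulation, and extend it to the top simplices by folding. We first show that there are enough mirrors.

\begin{lemma}\label{l:mirror}
Let $S$ be a closed $(n-1)$-manifold and let $x\colon S\times(-1,1)\to\R^n$ be an immersion. Then $S\times\{0\}$ is isotopic to a mirror for $x$.
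\end{lemma}

\begin{proof}
Let $\rho$ be the projection to $(-1,1)$, and let $W=\{|\rho|\le\frac12\}$. Multiplying $x$ by a large constant, we may assume that every point of $W$ is the center of a coordinate cube of side $10$ on which $\rho$ varies by less than $\frac1{10}$ and some derivative $\partial_j\rho$ has no zeros. The formulas below are read in these cubes, and they agree on overlaps.

For $m\in\Z^n$ put
\[
v(m)=\max\{\rho(m'):\ m'\in(2\Z)^n,\ |m'_i-m_i|\le1\text{ for all }i\}.
\]
Denoting the standard basis by $e_i$, we have
\begin{equation}\label{eq:max}
v(m)=\max\{v(m-e_i),\,v(m+e_i)\}\qquad\text{when }m_i\text{ is odd}.
\end{equation}
Choose a smooth even function $\chi$ with compact support in $(-1,1)$, nonincreasing on $[0,1]$, and such that $\chi(s)+\chi(s-1)=1$ on $[0,1]$. Define
\[
\tilde\rho=\sum_m v(m)\prod_i\chi(x_i-m_i).
\]
Then $|\tilde\rho-\rho|<\frac1{10}$ on $W$. For $l\le x_i\le l+1$, $l\in\Z$, the derivative $\partial_i\tilde\rho$ is $|\chi'(x_i-l)|$ times a convex combination of differences $v(m+e_i)-v(m)$ with $m_i=l$. By \eqref{eq:max}, these differences are nonnegative for even $l$ and nonpositive for odd $l$. As $\chi'$ vanishes near the integers, we get $\partial_i\tilde\rho=\mu_i\sin\pi x_i$ with smooth $\mu_i\ge0$.

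On a cube where $\partial_j\rho$ has no zeros, $v$ is weakly monotone in $m_j$, in the same sense as $\rho$. So $\partial_j\tilde\rho\,\partial_j\rho\ge0$ at its center. Hence $(1-s)\rho+s\tilde\rho$ has no critical points on $W$ for $0\le s<1$. Choose a regular value $c$ of $\tilde\rho$ with $|c|<\frac1{10}$. The $c$-levels of these functions stay in the interior of $W$, and they form an isotopy from $S\times\{c\}$ to $\{\tilde\rho=c\}$.

For small $\delta>0$, the latter hypersurface is isotopic to the $c$-level of $\hat\rho=\tilde\rho-\delta\sum\cos\pi x_i$. Since $\partial_i\hat\rho=(\mu_i+\pi\delta)\sin\pi x_i$, this level is a mirror by Lemma~\ref{l:egorov}.
\end{proof}

The next lemma replaces a regular homotopy by a sequence of double folds. For smooth maps, this idea is due to Po\'enaru \cite{Po}; see also Eliashberg \cite{El}.

\begin{lemma}\label{l:disc}
Let $x$ be an immersion of a neighborhood of $\partial D^n\subset\R^n$ into $\R^n$ such that $dx\colon\partial D^n\to\mathrm{GL}(n,\R)$ is null-homotopic. Then the germ of any $x$-diagonal metric along $\partial D^n$ extends to a locally diagonal metric on $D^n$.
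\end{lemma}

\begin{proof}
We may assume that $x$ is defined on the shell $A=\{1\le|z|\le4\}$ and that $\partial D^n=\{|z|=\frac52\}$. Consider the spheres which are radial graphs in $\{2<|z|<3\}$. We say that $x$ is \emph{fillable} at such a sphere if a neighborhood of the disc it bounds has a locally diagonal metric which is $x$-diagonal near the sphere. By Remark~\ref{rem:basic}, the $x$-diagonal germ along the sphere can then be prescribed arbitrarily.

We claim that if $x$ is fillable at one such sphere $S_1$, then it is fillable at any other one $S_2$. By Lemma~\ref{l:mirror}, there are mirrors $S_-\subset\{1<|z|<2\}$ and $S_+\subset\{3<|z|<4\}$ isotopic in these shells to round spheres centered at the origin. Choose an $x$-diagonal metric on $A$ which is a product near $S_\pm$ and agrees with the filling near $S_1$. Take three pieces:
\begin{itemize}
\item the disc bounded by $S_+$, with the given filling inside $S_1$;
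\item a copy of the shell between $S_+$ and $S_-$;
\item a copy of the shell between $S_-$ and $S_2$.
\end{itemize}
Glue the first two along $S_+$ and the last two along $S_-$, by the identity maps. Both gluings are along mirrors, so the metric is locally diagonal. All the shells are cylinders, so the result is diffeomorphic to the disc bounded by $S_2$, by a map which is the identity near $S_2$. This proves the claim.

If $x'$ is $C^1$-close to $x$, then $x'=x\circ\psi$ near $\partial D^n$ for a diffeomorphism $\psi$ of $\R^n$ close to the identity. So $x'$ is fillable at $\partial D^n$ exactly when $x$ is fillable at $\psi(\partial D^n)$. By the claim, fillability is locally constant on the space of immersions of $A$. By the Smale--Hirsch theorem (see \cite{EM}), two immersions of $A$ into $\R^n$ with homotopic differentials are regularly homotopic. Hence $x$ is regularly homotopic to a linear map, which is fillable.
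\end{proof}

We now use the assumption on the Pontryagin classes. Write $\mathrm O(m)^\delta$ for the orthogonal group with the discrete topology. For $m\ge3$, let $B_m$ be Quillen's plus construction on $B\mathrm O(m)^\delta$ relative to the perfect subgroup $\mathrm{SO}(m)$. Recall the universal property of an acyclic map $Y\to Y^+$: any map from $Y$ which kills the kernel of $\pi_1Y\to\pi_1Y^+$ extends to $Y^+$, uniquely up to homotopy \cite{HH}. In particular, the standard flat bundle extends to a Euclidean vector bundle $E_m\to B_m$ of rank $m$.

\begin{lemma}\label{l:plus}
The bundle $TM\oplus\R$ is induced from $E_{n+1}$ by a map $M\to B_{n+1}$.
\end{lemma}

\begin{proof}
By assumption, the class $\tau$ of $TM$ in $\widetilde{KO}(M)$ has finite order. Denote by $\{M,X\}$ the group of stable homotopy classes of based maps. By a theorem of Segal and Becker \cite{Se1,Be}, the homomorphism $\{M,B\mathrm O(2)\}\to\widetilde{KO}(M)$ defined by the universal bundle is onto. Both groups are finitely generated of rank $\sum_{i>0}b_{4i}(M)$. So $\tau$ has a preimage $\alpha$ of finite order.

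Let $D=(\Q/\Z)\rtimes\Z_2\subset\mathrm O(2)$, with the discrete topology. The homotopy fiber of $BD\to B\mathrm O(2)$ is $K(\Q,1)$, so this map is an isomorphism in homology with finite coefficients. Its stable cofiber $C$ is therefore rational, and $\{M,C\}$ is torsion free. Hence $\alpha$ comes from $\{M,BD\}$.

By the Barratt--Priddy--Quillen--Segal theorem \cite{Se2}, the zero component of $\Omega^\infty\Sigma^\infty(BD_+)$ is the plus construction on $B(\Sigma_\infty\wr D)$. Its map to $B\mathrm O$ is induced by the inclusions $\Sigma_l\wr D\subset\mathrm O(2l)$. These groups are discrete and $M$ is compact, so $\tau$ is induced by a map $M\to B_N$ for some large odd $N$.

Let $m$ be the odd one of the numbers $n$, $n+1$. By Sah's theorem \cite[Theorem~1.1]{Sah}, the inclusion $\mathrm O(l)^\delta\subset\mathrm O(l+1)^\delta$ induces an isomorphism on integral homology in degrees less than $l$, and a surjection in degree $l$. For odd $l$ we have $\mathrm O(l)=\mathrm{SO}(l)\times\Z_2$, so $B_l$ is the product of a simply connected space and $B\Z_2$. Thus $B_m$ and $B_N$ are simple spaces, and $B_m\to B_N$ is $m$-connected by Whitehead's theorem. So our map lifts to $B_m$, and hence to $B_{n+1}$. Finally, stably isomorphic bundles of rank $n+1$ over an $n$-dimensional complex are isomorphic.
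\end{proof}

Let $\mathcal B$ be the disjoint union of the unit sphere $S^n$ and the product of the open unit $2$-disc with $S^{n-2}$. We give the latter the metric
\[
dr^2+b(r)^2d\theta^2+\cos^2r\;g_{S^{n-2}},
\]
where $b(r)=r$ near $0$, $b(r)=\frac12\sin r$ for $r\ge\frac12$, and $b>0$ in between. By Theorem~\ref{th:DY} and Remark~\ref{rem:basic}, the metric of $\mathcal B$ is locally diagonal.

Let $\Gamma$ be the groupoid of germs of local isometries of $\mathcal B$. Let $B\Gamma$ be its Haefliger classifying space, with normal bundle $\nu$ \cite{Hae}. The union of $S^n$ and $\{r>\frac12\}$ has constant curvature $1$. The restriction of $\Gamma$ to it is equivalent to the groupoid of the action of $\mathrm O(n+1)^\delta$ on $S^n$. The classifying space $Y$ of this action is the unit sphere bundle of the standard flat bundle over $B\mathrm O(n+1)^\delta$. We obtain a map $Y\to B\Gamma$ which pulls $\nu$ back to the vertical tangent bundle of $Y$.

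A $\theta$-circle in $\{r>\frac12\}$ represents its holonomy in $\pi_1Y=\mathrm O(n+1)^\delta$, which is a rotation through $\pi$ in a plane. This circle is contractible in $\mathcal B$, and hence in $B\Gamma$. Such rotations are conjugate and generate $\mathrm{SO}(n+1)$, so this subgroup dies in $\pi_1B\Gamma$. Let $Y^+$ be the unit sphere bundle of $E_{n+1}$. The map $Y\to Y^+$ is acyclic, being a pullback of an acyclic map. By the universal property we obtain a map $Y^+\to B\Gamma$. By the uniqueness part, it pulls $\nu$ back to the vertical tangent bundle.

The unit section of the summand $\R$ in Lemma~\ref{l:plus} lifts the map $M\to B_{n+1}$ to $Y^+$. The composition $M\to Y^+\to B\Gamma$ pulls $\nu$ back to $TM$. By Haefliger's construction \cite{Hae}, this gives the following data:
\begin{itemize}
\item a manifold $X$ with a foliation $\mathcal F$, defined by local submersions to $\mathcal B$ which differ by local isometries;
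\item a smooth map $f\colon M\to X$ and a homomorphism $\Psi\colon TM\to f^*TX$ whose projection to the normal bundle of $\mathcal F$ is an isomorphism.
\end{itemize}

Cover $X$ by the domains of submersions $p\colon U\to\R^n$ which define $\mathcal F$ and in which the transverse metric is diagonal. Triangulate $M$ so finely that $f$ maps each simplex into one of these domains. The pair $(f,\Psi)$ is a section of $J^1(M,X)$. By the holonomic approximation theorem \cite[Theorem~3.1.1]{EM}, after a $C^0$-small isotopy of the triangulation, there is a map $f'$ defined near the $(n-1)$-skeleton whose $1$-jet is as close to $(f,\Psi)$ as we wish. Then $f'$ is transverse to $\mathcal F$. It pulls the transverse metric back to a locally diagonal metric near the skeleton.

In each $n$-simplex choose a smooth closed disc whose interior contains all the points where the metric is not yet defined. Near its boundary the metric is diagonal for the immersion $p\circ f'$. The differential of this immersion is close to $dp\circ\Psi$, which is invertible on the whole disc. So the differential is null-homotopic, and Lemma~\ref{l:disc} extends the metric over the disc.
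\end{proof}

\section{Existence of locally diagonal metrics in dimension four}

\begin{theorem}\label{th:four}
Every smooth $4$-manifold without boundary carries a locally diagonal metric.
\end{theorem}

\begin{proof}
We call two metrics $h,h'$ on a closed $3$-manifold $N$ \emph{concordant}, and write $h\sim h'$, if $N\times\R$ has a locally diagonal metric equal to $h+dt^2$ for $t\ll0$ and to $h'+dt^2$ for $t\gg0$. By Theorem~\ref{th:DY}, this is an equivalence relation. It holds in the following two cases.
\begin{itemize}
\item[(i)] $h'=\psi^*h$, where $\psi$ is isotopic to the identity. Here we pull back $h+dt^2$ by the isotopy.
\item[(ii)] $h$ and $h'$ are diagonal in the same chart and agree outside a compact subset of it. Here we interpolate linearly.
\end{itemize}
The main step is to show that any two metrics on $N$ are concordant. Convergence below is in the $C^\infty$ topology. We need a version of Theorem~\ref{th:DY} with continuous dependence, which follows from the hyperbolic system used in \cite{DY}.

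\begin{lemma}\label{l:stable}
Let $x$ be a diagonal chart of a metric $h$ of dimension three, and let $B$ be a relatively compact domain in this chart. If $h_j\to h$, then for large $j$ the metric $h_j$ has diagonal coordinates $x^{(j)}$ on $B$, with $x^{(j)}\to x$.
\end{lemma}

\begin{proof}
After cutting off away from $\overline B$, we may assume that the chart is $\R^3$, that $h$ is diagonal, and that all the metrics are Euclidean outside a fixed compact set. The three plane fields spanned by pairs of vectors of an orthonormal frame $e_1,e_2,e_3$ are integrable if and only if
\[
\langle\nabla_{e_1}e_2,e_3\rangle=\langle\nabla_{e_2}e_3,e_1\rangle=\langle\nabla_{e_3}e_1,e_2\rangle=0 .
\]
Write the frame as a rotation of the Gram--Schmidt frame of the $\partial_i$, and let $\theta=(\theta^1,\theta^2,\theta^3)$ be coordinates on $\mathrm{SO}(3)$ centered at the identity. The equations become $\sum_am_{ia}(\theta)\,e_i(\theta^a)=b_i(x,\theta)$, where $m$ is the invertible matrix of the Maurer--Cartan form. Multiplying by $m^\top$ and writing $e_i=\sum e_i^\mu\partial_\mu$, we get
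\[
\sum_\mu m^\top\operatorname{diag}(e_1^\mu,e_2^\mu,e_3^\mu)\,m\;\partial_\mu\theta=m^\top b .
\]
For small $\theta$ and for metrics close to $h$, this system is symmetric hyperbolic, with time $x_1+x_2+x_3$. For $h$ it has the solution $\theta=0$. By continuous dependence \cite{Ka}, on any fixed time interval the solutions for $h_j$ with zero initial data exist for large $j$ and tend to zero. The resulting foliations converge to the coordinate foliations. So on $B$ they have first integrals converging to $x_1,x_2,x_3$.
\end{proof}

We next determine when two charts $x$ and $y=\phi(x)$ are diagonal for a common metric. Suppose that the Jacobian $J=D\phi$, $J_{ki}=\partial_iy_k$, has no zero entries. The chart $y$ is diagonal for $\sum q_i^{-1}dx_i^2$ if and only if $\sum_iq_iJ_{ki}J_{li}=0$ for $k\ne l$. This says that the vector with components $q_iJ_{1i}J_{2i}J_{3i}$ lies in the kernel of the matrix $(1/J_{ki})$. So a necessary condition is
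\begin{equation}\label{eq:Phi}
\Phi(J):=\det(1/J_{ki})=0 .
\end{equation}
The matrix $(1/J_{ki})$ cannot have rank one, since $J$ would then have rank one. Hence \eqref{eq:Phi} defines a smooth hypersurface, on which $d\Phi\ne0$. Along it, the vector $q$ is unique up to scale and depends smoothly on $J$. Positivity of $q$ is an open condition.

The linearization of $\phi\mapsto\Phi(D\phi)$ is $L\xi=\sum_kX_k(\xi_k)$, where $X_k=\sum_i(\partial\Phi/\partial J_{ki})\partial_i$. If the $X_k$ are linearly independent, define a vector field $\vartheta$ by $\vartheta\cdot X_k=\dv X_k$, using the Euclidean operations in the chart $x$. We call $\phi$ \emph{regular} if, at every point, $J$ is invertible with no zero entries, the $X_k$ are independent and $\curl\vartheta\ne0$. This is an open condition on the $3$-jet of $\phi$.

Putting $V=\sum\xi_kX_k$, we have $L\xi=\dv V-\vartheta\cdot V$. For $V=\curl\alpha-\vartheta\times\alpha$, this equals $-\alpha\cdot\curl\vartheta$. So for regular $\phi$, the equation $L\xi=f$ is solved by $\alpha=-f\curl\vartheta/|\curl\vartheta|^2$. Thus $L$ has a right inverse which is a linear differential operator, with coefficients depending smoothly on a finite jet of $\phi$. This is the hypothesis of Gromov's implicit function theorem \cite[\S2.3.2]{Gr}. That theorem gives a local right inverse of the nonlinear operator, depending continuously and locally on the data. In our case it yields the following.
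\begin{itemize}
\item[($*$)] Let $\phi$ be a regular solution of \eqref{eq:Phi} on a domain $\Omega$. Suppose that $\phi_j\to\phi$ and that $\Phi(D\phi_j)=0$ outside a fixed compact subset of $\Omega$. Then for large $j$ there are solutions $\tilde\phi_j\to\phi$ of \eqref{eq:Phi} which agree with $\phi_j$ outside a slightly larger compact subset.
\end{itemize}

\begin{lemma}\label{l:regular}
Near every point, a metric of dimension three has two diagonal charts whose transition map is regular.
\end{lemma}

\begin{proof}
The rescalings of a metric at a point converge to a flat metric, and regularity is an open condition. So by Lemma~\ref{l:stable} it is enough to find one example in Euclidean space. Let $x$ be Cartesian coordinates. On the half-space $s=x_1-x_2>0$ consider the invertible symmetric matrix
\[
\sigma=\begin{pmatrix}0&-1-s&s\\-1-s&0&1\\ s&1&0\end{pmatrix}.
\]
It has zero trace, and $\sigma(e,e)=0$ for $e=(1,1,1)$. So its restriction to $e^\perp$ is nonzero and trace-free, and has two perpendicular null directions. These are invariant under translations along $e$. Together with $e$, they are therefore locally the coordinate directions of a diagonal chart $y$. None of them has a zero component, since $\sigma(\partial_i-\partial_j,\partial_i-\partial_j)=-2\sigma_{ij}\ne0$. Hence $J$ has no zero entries. By construction, $\sigma$ has zero diagonal in both charts.

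Let $JA$ be tangent to the hypersurface \eqref{eq:Phi}. Differentiate the condition that $J\operatorname{diag}(q)J^\top$ is diagonal, at $q=(1,1,1)$. We find that $A+A^\top$ is a linear combination of the tensors $\partial_{x_i}\otimes\partial_{x_i}$ and $\partial_{y_k}\otimes\partial_{y_k}$. So $\sum\sigma_{ij}A_{ij}=0$. It follows that $d\Phi(JA)=\kappa\sum\sigma_{ij}A_{ij}$ for all $A$, with a nowhere zero function $\kappa$.

For a vector field $Z$ we have $D(JZ)=J\,DZ+Z(J)$, and $Z(J)$ is tangent to \eqref{eq:Phi}. Hence $L(JZ)=\kappa\sum\sigma_{ij}\partial_jZ_i$. So $V=\kappa\sigma Z$, the $X_k$ are independent, and $\kappa\sigma\vartheta=\dv(\kappa\sigma)$. As $\dv\sigma=(1,-1,1)$, we obtain
\[
\vartheta=\nabla\log|\kappa|+s^{-1}(1,0,1),
\]
and the curl of this field has no zeros.
\end{proof}

\begin{lemma}\label{l:conc}
Any two metrics on a closed $3$-manifold $N$ are concordant.
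\end{lemma}

\begin{proof}
Fix a metric $h$. Let $B$ be a ball whose closure lies in the domain of two charts $x,y$ as in Lemma~\ref{l:regular}. Suppose first that $h_j\to h$ and $h_j'\to h$, and that $h_j=h_j'$ outside a fixed compact subset of $B$. By Lemma~\ref{l:stable}, there are diagonal charts $x^{(j)}\to x$ for $h_j$ and $y^{(j)}\to y$ for $h_j'$. Their transition maps satisfy \eqref{eq:Phi} wherever $h_j=h'_j$.

By ($*$), we can change $y^{(j)}$ on a compact subset of $B$ to a chart $\tilde y^{(j)}\to y$ whose transition map from $x^{(j)}$ satisfies \eqref{eq:Phi} everywhere. Then $\tilde y^{(j)}=y^{(j)}\circ\psi_j$, where the diffeomorphisms $\psi_j$ are supported in $B$ and tend to the identity. For large $j$ there is a unique metric $\tilde h_j$ on $B$ which is diagonal in both $x^{(j)}$ and $\tilde y^{(j)}$ and has the same volume element as $h_j$. By uniqueness it equals $h_j$ near $\partial B$, and we extend it by $h_j$. Using (ii) twice and then (i), we get
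\[
h_j\sim\tilde h_j\sim\psi_j^*h_j'\sim h_j' .
\]

Now let $h_j\to h$ be arbitrary. Take a finite partition of unity $\chi_1,\dots,\chi_r$ subordinate to a cover by such balls. By the above, consecutive metrics in the chain $h+(\chi_1+\dots+\chi_l)(h_j-h)$, $0\le l\le r$, are concordant for large $j$. So $h_j\sim h$ for large $j$. Thus the concordance classes are open. The space of metrics is connected, so there is only one class.
\end{proof}

Choose a proper Morse function on the $4$-manifold, bounded below and with distinct critical values. Cut the manifold along regular levels into compact cobordisms $W$, each containing one critical point. It suffices to find on each $W$ a locally diagonal metric which is a product near $\partial W$. The pieces can then be joined by the cylinders of Lemma~\ref{l:conc}.

If the critical point has index $k$, then $W$ is the union of the standard model
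\[
H=\{(z,w)\in\R^k\times\R^{4-k}:\ -1\le|w|^2-|z|^2\le1,\ |z||w|<2\}
\]
and a cylinder $N'\times[-1,1]$. They overlap in $\{1<|z||w|<2\}$, where the group $G=\mathrm O(k)\times\mathrm O(4-k)$ acts through the first factor of the cylinder. Deform the boundary of $H$ equivariantly so that it is given by $|w|=1$ near the axis $z=0$, and by $|z|=1$ near the axis $w=0$.

Near the two axes, take the product of rotationally symmetric metrics on $\R^k$ and $\R^{4-k}$ which are cylindrical near the unit spheres. On the part of the cylinder outside $\{|z||w|\le\frac32\}$, take a product metric $h+dt^2$, with $h$ invariant on the overlap. Both metrics are products near $\partial W$. Extend the corresponding collar and boundary metric $G$-invariantly to the rest of $\partial W$, and then extend the metric $G$-invariantly to the rest of $H$.

Near the axes, the metric is a product of conformally flat metrics. Near $W\setminus H$, it is the product of a metric of dimension three and a line. On $H$ away from the axes, invariance forces the form $g_2+a^2g_{S^{k-1}}+b^2g_{S^{3-k}}$, where the metric $g_2$ and the functions $a,b$ live on the $2$-dimensional orbit space. In each case the metric is locally diagonal, by Theorem~\ref{th:DY} and Remark~\ref{rem:basic}.
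\end{proof}

\section{Conclusion}\label{sec:con}

We have answered problem (A) in the negative for factors of every dimension $n\ge4$. By Theorem~\ref{th:DY}, this range is sharp. We have answered problem (B) in the affirmative in dimension four, and for closed manifolds with zero rational Pontryagin classes in all dimensions.

Problem (B) remains open in general for $n\ge5$. Products of $4$-manifolds show that a nonzero Pontryagin class is not by itself an obstruction. However, the additive class $p_1^2-2p_2$ vanishes rationally on all the manifolds covered by Theorems~\ref{th:pont} and~\ref{th:four}, and on their products. We do not know whether it can be nonzero on a manifold with a locally diagonal metric. The natural first case to examine is the smooth manifold $\mathbb HP^2$.

In the examples of Theorem~\ref{th:product}, one of the two factors is still locally diagonal. It would be interesting to know whether a product can be locally diagonal when neither factor is.

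\end{document}
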